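\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Fixed point free circle actions on 2-connected 7-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a smooth closed 2-connected 7-manifold carries a smooth circle
action without fixed points if and only if its third Betti number is odd or its
first Pontrjagin class is torsion. The existence statement is proved outside one
explicit 2-primary class of manifolds; in particular it holds whenever $H^4$ has
no direct summand $\Z_2\oplus\Z_2$. Actions with fixed points always exist.

\begin{description}
\item[Mathematics subject classification:] 57S15 (57R65, 57R20)
\item[Key words and phrases:] circle actions, Seifert bundles, linking forms,
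Eells--Kuiper invariant, collapse
\end{description}
\end{abstract}

\section{Introduction}

We work with smooth oriented manifolds, smooth actions and orientation preserving
diffeomorphisms. The circle group is denoted by $T$. We write $S(w_1,\dots,w_k)$
and $D(w_1,\dots,w_k)$ for the unit sphere and disk of the complex representation
of $T$ with weights $w_1,\dots,w_k$.

\hd{Definition 1.1.} A \textsl{Seifert action} is an effective action of $T$
without fixed points. A closed $7$-manifold with such an action is called a
\textsl{Seifert manifold}. Its \textsl{exceptional set} consists of the points
with nontrivial isotropy.

\hd{Problem 1.2.} Which closed $2$-connected $7$-manifolds admit a Seifert action?

\medskip
A Seifert action is necessary for the existence of a Sasakian or K-contact
structure \cite{BG}. On a simply connected manifold it exists exactly when the
manifold collapses with bounded curvature and diameter (see Section 4).

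The analogous problem was solved by Seifert in dimension $3$ and by Koll\'ar
\cite{K} for simply connected $5$-manifolds. In dimension $7$ the \emph{free}
actions are understood: Jiang \cite{J} found all $2$-connected manifolds that
carry one, and related classes were treated in \cite{JS,R,X}. For actions with
exceptional orbits we know only of results on particular families. These include
the homotopy spheres (Montgomery and Yang \cite{MY}), $S^3$-bundles over $S^4$
(Grove and Ziller \cite{GZ}), and links of weighted homogeneous singularities
\cite{BG}.

For an even integer $d$ let $M_d$ be the $S^3$-bundle over $S^4$ with Euler class
$0$ and $\frac{p_1}{2}=d$. A closed $2$-connected $7$-manifold $M$ with third
Betti number $b_3$ can be written as
\begin{equation}\tag{1.1}
M\cong M'\quad(b_3=0),\qquad
M\cong M'\#M_d\#_{b_3-1}S^3\times S^4\quad(b_3>0),
\end{equation}
where $M'$ is a rational homology sphere. The finite group $H^4(M')$ carries a
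quadratic function $q$ with values in $\Q/\Z$ (see Section 3.1). Call $q$
\textsl{special} if it takes the value $\frac12$ on more than half of the elements
$x$ with $2x=0$. Call $M$ \textsl{special} if $q$ is special for every
decomposition (1.1). This can happen only if $H^4(M)$ has a direct summand
$\Z_2\oplus\Z_2$.

\hd{Theorem 1.3.} Let $M$ be a closed $2$-connected $7$-manifold.
\begin{quote}
i) If $M$ admits a Seifert action, then $b_3(M)$ is odd or $p_1(M)$ is torsion.

ii) Conversely, if $b_3(M)$ is odd or $p_1(M)$ is torsion, and $M$ is not
special, then $M$ admits a Seifert action.

iii) In all cases $M$ admits a nontrivial semifree circle action.
\end{quote}

Part ii) is the main result. It is a statement about the given smooth structure,
and it puts no restriction on the odd torsion. We do not decide Problem 1.2 for
the special manifolds that satisfy the condition in i). Some of them have Seifert
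actions, for example the link of the singularity $D_4$, and we know of none that
does not.

The method comes from \cite{J}: one constructs the six-dimensional orbit space
with prescribed characteristic numbers, computes the invariants of the total
space from them, and appeals to the classification of $2$-connected
$7$-manifolds. Section 2 provides the orbit spaces, which are now orbifolds.
Section 3 chooses their singularities so as to realize given invariants. The
device of cancelling an unwanted summand by a fibre of large multiplicity is
modelled on the realization of linking forms by Seifert $3$-manifolds
\cite{BD,Hi}. Section 4 contains the proof of Theorem 1.3 and some consequences.

\section{The orbit spaces}

For a set $\Pi$ of primes let $\Z_{(\Pi)}$ be the ring of rationals with
denominator prime to $\Pi$. We write $\Z_{(m)}$ if $\Pi$ is the set of prime
factors of $m$. A \textsl{$\Pi$-number} is a product of primes in $\Pi$.

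Let $M$ be a Seifert manifold and $u\in H^2(BT)$ the generator. We have
$H_T^*(M;\Q)=H^*(M/T;\Q)$, and integration over the orbifold $M/T$ gives a map
$\int:H^6_T(M)\to\Q$. Signs are chosen so that $\int u^3=1$ for $S(1,1,1,1)$.
Integral classes have their integrals in every subring of $\Q$ in which the
isotropy orders are invertible. Let $p$ be half the equivariant first Pontrjagin
class, and put
\[
\varepsilon(x)=\int ux\quad(x\in H^4_T(M)),\qquad
E=\varepsilon(u^2),\qquad P=\varepsilon(p).
\]
If $M$ is $2$-connected, then $H^1_T(M)=0$, $H_T^2(M)=\Z u$, and the Gysin
sequence reads
\begin{equation}\tag{2.1}
0\to H^3_T(M)\to H^3(M)\to\Z u\xrightarrow{\ u\ }H^4_T(M)\to H^4(M)\to H^3_T(M).
\end{equation}

\hd{Lemma 2.1.} Let $M$ be a $2$-connected Seifert manifold.
\begin{quote}
i) If $b_3(M)$ is even, then $p_1(M)$ is torsion.

ii) $M$ is a rational homology sphere if and only if $H^3_T(M)=0$ and $E\ne0$.
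In that case $H^4(M)=H^4_T(M)/\Z u^2$, and rationally $p=tu^2$ with $t=P/E$.
\end{quote}

\hd{Proof.} By Poincar\'e duality on $M/T$, the group $H^3_T(M)$ has even rank,
$H^4_T(M)$ has rank one, and $u^2$ is rationally nonzero exactly when $E\neq0$.
So by (2.1), $b_3(M)$ is even exactly when $E\ne0$. In that case
$H^4_T(M;\Q)\to H^4(M;\Q)$ vanishes, which gives i). Part ii) follows from (2.1)
as well, since $H^3(M)$ is torsion free. $\square$

\medskip
By a \textsl{stratum} we mean a component $F$ of the exceptional set that is a
closed $3$-manifold with $F/T\cong S^2$. If its generic orbits have isotropy of
order $m$, and the others have isotropy of orders $ma_1,\dots,ma_k$, we put
$\|F\|=m^2a_1\cdots a_k$. A Seifert manifold is \textsl{clean} if it is a
$2$-connected rational homology sphere whose exceptional set is a union of strata.

\hd{Lemma 2.2.} A stratum $F$ has $H^3_T(F)=0$ and $|H^4_T(F)|=\|F\|$. If $M$ is
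clean, then $|H^4(M)|=|E|\prod_F\|F\|$.

\hd{Proof.} The Leray sheaves of $F_{hT}\to S^2$ vanish in odd degrees. In
positive even degrees they map onto the constant sheaf $\Z_m$, with kernel a sum
of skyscrapers of orders $a_j$. This gives the first statement.

Let $N$ be a tubular neighbourhood of the exceptional set and $R$ the orbit space
of its exterior. The exterior is $2$-connected by general position. Hence $R$ is
simply connected and $u:H_2(R)\to\Z$ is an isomorphism. We get an exact sequence
\[
0\to H^4(R,\partial R)\to H^4_T(M)\to H^4_T(N)\to0,
\]
whose first term is infinite cyclic on a class with $\varepsilon=1$. So $\Z u^2$
has index $|E|\,|H^4_T(N)|$ in $H^4_T(M)$. $\square$

\medskip
The next lemma keeps the strata of an action and rebuilds the rest of its orbit
space.

\hd{Lemma 2.3.} Let $2\in\Pi$, and let $M_1$ be a $2$-connected Seifert manifold
whose free part has a spin orbit space. Suppose that its exceptional set consists
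of strata and of isolated orbits with isotropy orders prime to $\Pi$. Let $C$ be
the union of the strata and of finitely many disjoint invariant $3$-spheres. Assume
that each sphere either is free or meets the exceptional set in a single orbit of a
stratum, and that at least one is free.

Then there is a $2$-connected Seifert manifold $M$ with $H^3_T(M)=0$ that contains
a neighbourhood of $C$, with the same action and spin structure, and is free
outside $C$. Moreover $E(M)-E(M_1)$ and $P(M)-P(M_1)$ lie in $\Z_{(\Pi)}$.

\hd{Proof.} Let $N$ be an invariant regular neighbourhood of $C$. Each sphere adds
cells of dimension at most $2$ to the orbit space of the strata, so $H^3_T(N)=0$
by Lemma 2.2. Since $\dim C=3$, the pair $(N,\partial N)$ is $3$-connected and
$H^4_T(N,\partial N)\cong H_3(C)$ is torsion free.

As $\Omega^{Spin}_5(\mathbb{C}P^\infty)=0$ \cite{W3}, the spin manifold
$\partial N/T$ bounds a spin $6$-manifold $R$ over which the circle bundle extends.
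The free sphere shows that $u$ is primitive on $R$. After surgeries in dimensions
$0,1,2$ we may assume that $R$ is simply connected and that $u:H_2(R)\to\Z$ is an
isomorphism. The total space over $R$ is then $2$-connected, and so is its union
$M$ with $N$.

We have $H^3_T(N)=0$, and $H^2_T(N)\to H^2(\partial R)$ is onto. Hence $H^3_T(M)$
is isomorphic to the image $I$ of $H^3(R,\partial R)\to H^3(R)$. The group $H^3(R)$
is free, and
\[
H^3(R)/I\subset H^3(\partial R)\subset H^4_T(N,\partial N)
\]
is torsion free. So the intersection form on $I$ is unimodular. If $I\ne0$, the
Hurewicz theorem and the Whitney trick give two embedded $3$-spheres in $R$ that
meet transversely in one point. Their normal bundles are trivial, so they split off
a summand $S^3\times S^3$, which we remove. Repeating this makes $I=0$.

Finally, the differences of $E$ and of $P$ are the invariants of the Seifert
manifold $(M_1\setminus N)\cup-(M\setminus N)$. Its isotropy orders are prime to
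$\Pi$ and its action lifts to a spin structure. So $p$ is an integral class, and
both invariants lie in $\Z_{(\Pi)}$. $\square$

\section{Seifert manifolds with prescribed invariants}

\subsection{Invariants of the total space}

A closed $2$-connected $7$-manifold $M$ bounds a manifold $W$ obtained from $D^8$
by attaching $4$-handles \cite{C,CN}. Such a $W$ is determined by its intersection
form and the characteristic covector $p_W=\frac{p_1}{2}(W)$, and all such data
occur \cite{W1}. Splitting off the radical of the form gives (1.1).

If $M$ is a rational homology sphere, put
\[
q(x|_M)=-\tfrac12(x^2+x\cdot p_W)\in\Q/\Z\quad(x\in H^4(W)),\qquad
\mu(M)=\frac{p_W^2-\operatorname{sign}W}{224}\in\Q/\Z .
\]
The function $q$ refines the linking form, and $\mu$ is the Eells--Kuiper invariant
\cite{EK}, which can be computed from any spin coboundary. We use the following
theorem of Crowley \cite{C}, see also \cite{CN}.

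\begin{quote}
\textsl{Two $2$-connected rational homology $7$-spheres with isomorphic $(H^4,q)$
differ by connected sum with a homotopy sphere. They are diffeomorphic if, in
addition, their $\mu$-invariants agree.}
\end{quote}

\noindent The $28$ homotopy spheres change $\mu$ by the multiples of $\frac1{28}$.

Let $K\subset M$ be a closed $3$-manifold with framed normal bundle. Choose a spin
null-bordism $V$ of $K$, a disk if $K$ is a sphere, and attach $V\times D^4$ to $W$
along $K$. Closing up $V$ with a rational chain in $M$ gives a rational class $y_K$
orthogonal to $H_4(W)$. Let $\lambda(K)=y_K^2$ be the self-linking number and put
$\alpha(K)=\langle\frac{p_1}{2},y_K\rangle$. Closing up $V$ with an integral chain
in $W$ instead, and using that $\frac{p_1}2$ is characteristic, we get
\begin{equation}\tag{3.1}
q([K])=\tfrac12(\lambda(K)+\alpha(K)).
\end{equation}

\hd{Lemma 3.1.} Let $M$ be a Seifert manifold that is a $2$-connected rational
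homology sphere, and let $U\subset M$ be invariant and open. Suppose that
$K\subset U$ is Poincar\'e dual in $U$ to a compactly supported equivariant class
$y$. Then
\[
\lambda(K)-\varepsilon(y)^2/E\qquad\text{and}\qquad\alpha(K)-\varepsilon(y)\,t
\]
depend only on $U,y,K,V$, and not on $M$. Two such cycles in disjoint invariant
open sets have linking number $\varepsilon(y)\varepsilon(y')/E$.

\hd{Proof.} Let $\theta$ be a connection form for the action, normalized so that
$\omega=d\theta$ represents $u$. Represent $y$ by a basic form supported in $U$. By
Lemma 2.1 we have $y=d\beta$, where
$\beta=(\varepsilon(y)/E)\,\theta\wedge\omega+\eta$ with $\eta$ basic. Basic
$7$-forms vanish, so
\[
\int_My'\wedge\beta=\varepsilon(y)\varepsilon(y')/E .
\]
A Thom form of $K$ equals $y+d\xi$ with $\xi$ compactly supported in $U$. By
Stokes' theorem, a linking number differs from the integral above by integrals
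over $U$ of forms built from $y,\xi,y',\xi'$. These vanish for disjoint supports.

Likewise a basic form representing $p$ equals $d\gamma$, where
$\gamma=t\,\theta\wedge\omega+\eta'$ with $\eta'$ basic. Up to terms computed in
$U$ and $V$, the number $\alpha(K)$ equals $\int_K\gamma$, and hence equals
$\int_My\wedge\gamma=\varepsilon(y)t$. $\square$

\medskip
For four nonzero weights put $\sigma=\frac12(a^2+b^2+c^2+d^2)$. The sphere
$S(a,b,c,d)$ has $E=1/abcd$ and $t=\sigma$. A \textsl{tube of type} $(a,b;c,d)$ is
an equivariantly embedded $S(a,b)\times D(c,d)$, oriented like the standard one in
$S(a,b,c,d)$. Changing the signs of two weights does not change the type.

\hd{Example 3.2.} The core $K$ of a tube has $\varepsilon=1/ab$, and
$\lambda=\alpha=0$ for the standard tube. So Lemma 3.1 gives
\begin{equation}\tag{3.2}
\lambda(K)=\frac1{(ab)^2E}-\frac{cd}{ab},\qquad\alpha(K)=\frac{t-\sigma}{ab}.
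\end{equation}

\hd{Example 3.3.} \textsl{Surgery} on a tube means attaching the handle
$D(a,b)\times D(c,d)$. The handle has one fixed point $f$, to which we assign
$e_f=-1/abcd$ and $\sigma_f=\sigma$. The new boundary contains a tube of type
$(c,d;-a,b)$.

Let $W$ be obtained from $D(1,1,1,1)$ by such handles, where the origin has $e=1$
and $\sigma=2$. Write $x_fu^2$ for the restriction of $x\in H^4_T(W)$ to $f$. By
the localization formula \cite{AB}, on $\partial W$ we have
\[
\varepsilon(x)=\sum e_fx_f,\qquad E=\sum e_f,\qquad P=\sum e_f\sigma_f .
\]
Suppose that $E\neq0$. The map $H^4_T(W)\to H^4(\partial W)$ is onto and
$H^4_T(\partial W;\Q)=\Q u^2$, so $\partial W$ is a rational homology sphere. The
class $x-(\varepsilon(x)/E)u^2$ vanishes rationally on $\partial W$, and
localization gives $x\cdot x'=\sum e_f(x_f-\varepsilon(x)/E)x'_f$. Therefore
\begin{equation}\tag{3.3}
q(x)=\frac{\varepsilon(x)^2}{2E}-\frac12\sum_fe_fx_f(x_f+\sigma_f-t).
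\end{equation}
Now let $x$ be a combination of Thom classes of invariant $4$-manifolds in $W$
whose boundaries lie in an invariant open set $U\subset\partial W$. By (3.1) and
Lemma 3.1, formula (3.3) stays true in \emph{every} $2$-connected Seifert rational
homology sphere $M$ that contains $U$ with the same spin structure, provided that
$E$ and $t$ are taken to be those of $M$.

\subsection{Modifications along tubes}

\hd{Lemma 3.4.} i) A tube of type $(a,1;c,d)$ is also of type $(a,1;c+ka,d+la)$
whenever $k+l$ is even.

ii) A tube of type $(a,b;a,b)$ contains any number of disjoint tubes of that type.

iii) A tube of type $(-m,m;1,1)$ contains one of type $(m,1;m,1)$.

\hd{Proof.} i) Near the orbit $z_2=0$ of $S(a,1)$, change the framing by
$\operatorname{diag}((z_1/|z_1|)^k,(z_1/|z_1|)^l)$. The rest of $S(a,1)$ is
$T\times D^2$, and the change extends over it because the corresponding loop is
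null-homotopic in $SO(4)$.

ii) Take neighbourhoods of the graphs of small multiples of the identity.

iii) In coordinates $(z_1,z_2;w_1,w_2)$ take the sphere $w_2=0$, $z_2=Lw_1^m$ with
$L$ large. Its tube has type $(-m,1;m,1)$, and i) applies. $\square$

\medskip
Suppose that $M_1$ and $M_2$ contain tubes of types $(a,b;c,d)$ and $(a,b;-c,d)$.
Their \textsl{sum} is obtained by removing the tubes and gluing the boundaries.
Surgery on the first tube is the sum with $S(a,b,-c,d)$. For a rational homology
sphere put
\[
\nu=224\mu+P^2/E-\sgn E\ \in\ \Q/224\Z .
\]

\hd{Lemma 3.5.} Let $M_1,M_2$ be $2$-connected Seifert rational homology spheres
with $E_1+E_2\ne0$. Then their sum is another one, and $E$, $P$, $\nu$ are
additive.

\hd{Proof.} The sum is $2$-connected, and $E$ and $P$ are additive because the two
tubes cancel in the integrals. Glue coboundaries of $M_1$ and $M_2$ along the
tubes. This creates one new rational class, orthogonal to the old ones. By (3.2)
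its square is $(1/E_1+1/E_2)/(ab)^2\ne0$, and $\frac{p_1}{2}$ takes the value
$\pm(t_1-t_2)/ab$ on it. So the sum is a rational homology sphere. Additivity of
$\nu$ follows from the identities
\begin{gather*}
\frac{(t_1-t_2)^2}{1/E_1+1/E_2}
=\frac{P_1^2}{E_1}+\frac{P_2^2}{E_2}-\frac{(P_1+P_2)^2}{E_1+E_2},\\
\sgn(1/E_1+1/E_2)=\sgn E_1+\sgn E_2-\sgn(E_1+E_2).\qquad\square
\end{gather*}

\hd{Example 3.6.} We need two modifications that leave $E$ unchanged. Neither
changes the isotropy orders or the numbers $\|F\|$.

A \textsl{blow-up} is a sum with $S(m,1,\pm m,1)$ along a tube of type $(m,1;m,1)$;
both signs are allowed by Lemma 3.4. It changes $E$ by $\pm1/m^2$ and $P-E$ by
$\pm1$. The modification $A_m$ consists of $m^2$ positive blow-ups and one sum with
$S(1,1,-1,1)$. Since $\mu=0$ for linear spheres,
\[
A_m:\qquad\Delta E=0,\quad\Delta P=m^2-1,\quad\Delta\nu=m^4+m^2-2 .
\]

By \cite[Lemma 2.2, Example 3.1]{J}, for each $j\in\Z$ there is a free action on a
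homotopy sphere $J_j$ whose orbit space is spin, with $u^3=1$ and $up_1=4+24j$. As
the boundary of the disk bundle, $J_j$ has $\mu=j(2+9j)/14$. That orientation has
$E=-1$, as one sees for $j=0$, where the disk bundle is the complement of a ball in
$\mathbb{C}P^4$. With the opposite orientation $(E,P,\nu)=(1,\,2+12j,\,3+16j)$. The
modification $B_j$ is the sum with $J_j$ and then with $S(1,1,-1,1)$, along tubes
of type $(1,1;1,1)$. Thus
\[
B_j:\qquad\Delta E=0,\quad\Delta P=12j,\quad\Delta\nu=16j .
\]

\medskip
The following lemma inserts an orbit of prescribed type into a stratum.

\hd{Lemma 3.7.} Let $2\in\Pi$, let $m\ge2$ be a $\Pi$-number, and let $a\geq1$
divide a power of $m$. Suppose that a stratum $F$ with generic isotropy $\Z_m$
meets a tube of type $(m,1;m,1)$. Let
\[
\pi\in\Z_{(m)}^\times,\qquad\tau\in1+(a+1)m+2m\Z_{(m)},\qquad h\in m^{-2}\Z_{(m)} .
\]
Then there are surgeries inside the tube with the following properties.
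\begin{quote}
i) $F$ remains a stratum and acquires one orbit with isotropy $\Z_{ma}$. Any other
new exceptional orbit is isolated, with isotropy order prime to $\Pi$.

ii) The last surgery has type $(mb,1;ma,s)$, where $b,s$ are prime to $\Pi$ and
$bs\equiv\pi$, $\sigma\equiv\tau$ modulo $2m^2a\Z_{(m)}$. All others have types of
the form $(mr,1;mr',1)$.

iii) The changes $\Delta E$ and $\Delta(P-E)$ are integral at the primes of $\Pi$
not dividing $m$, and
\[
\Delta E\equiv h-\frac1{m^2a\pi},\qquad
\Delta(P-E)\equiv-\frac{\tau-1}{m^2a\pi}\pmod{\Z_{(m)}}.
\]

iv) The last handle contains an invariant disk whose Thom class $\kappa$ has the
value $mbs$ at its fixed point. The boundary of this disk is a sphere that meets
the exceptional set only in the new orbit of $F$.
\end{quote}

\hd{Proof.} Put $s_0=1+(a+1)m$ and work in the $\ell$-adic integers $\Z_\ell$ for a
prime $\ell\mid m$. Squaring maps $s_0+2m\Z_\ell$ onto $s_0^2+4m\Z_\ell$, and
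$z\mapsto z+m^2\pi^2/z$ is an isometry of the units. So
\[
s\mapsto\tfrac12(m^2a^2+1+s^2+m^2\pi^2/s^2)
\]
maps $s_0+2m\Z_\ell$ onto a full residue class modulo $2m$. Substituting $s_0$
shows that this is the class of $1+(a+1)m$. Choose an $\ell$-adic $s$ with image
$\tau$, and put $b=\pi/s$. By the Chinese remainder theorem we can approximate these
values, for all $\ell\mid m$, first by an integer $b$ and then by an integer $s>0$.
We do this so that both are prime to $\Pi$, the congruences in ii) hold, and
$s\equiv1 \bmod b$, $s\equiv s_0\bmod2m$.

Choose an odd $r\equiv a\bmod b$. The Euclidean algorithm with even quotients gives
odd integers
\[
\pm1=r_0,\ r_1,\ \dots,\ r_k=b,\ r_{k+1}=r,\qquad r_{i+1}\equiv-r_{i-1}\bmod2r_i .
\]
By Lemma 3.4 i) we have a tube of type $(mr_0,1;mr_1,1)$. Surgery on a tube of type
$(mr_{i-1},1;mr_i,1)$ produces one of type $(mr_i,1;-mr_{i-1},1)$, which is also of
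type $(mr_i,1;mr_{i+1},1)$. After $k$ steps we reach the type $(mb,1;mr,1)$. The
integer $(a-r)/b+(s-1)/mb$ is even, so this tube is also of type $(mb,1;ma,s)$, and
we perform the last surgery. Each step removes the exceptional orbit created by the
previous one. What remains are the two exceptional orbits of $S(ma,s)$. This gives
i) and ii).

The first $k$ surgeries contribute
\[
-\frac1{m^2}\sum_{i<k}\frac1{r_ir_{i+1}}\quad\text{to }E,\qquad
-\frac12\sum_{i<k}\Big(\frac{r_i}{r_{i+1}}+\frac{r_{i+1}}{r_i}\Big)
\quad\text{to }P-E .
\]
The first sum telescopes to an element of $\frac1b\Z$, as for any continued
fraction. The second contribution differs from $-\frac12(r_1/r_0+r_{k-1}/b)$ by an
integer, so it lies in $\frac1b\Z$ too. Blow-ups in parallel tubes change $E$ by any
element of $m^{-2}\Z$, and $P-E$ by an integer. Including a suitable number of them
gives iii).

For iv), give the handle $D(mb,1)\times D(ma,s)$ coordinates $(w_1,w_2,z_1,z_2)$.
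Take the disk $w_1=0$, $z_2=Lw_2^s$ with $L$ large. $\square$

\subsection{Realization of the invariants}

Let $G$ be a finite abelian group and $q$ a quadratic function on $G$ with
nonsingular bilinear form. By \cite{W2}, $(G,q)$ is an orthogonal sum of cyclic
groups of prime power order and of \textsl{planes}. A plane is a group
$(\Z_{2^k})^2$ with
\[
q=(Q+\gamma)/2^k,\qquad Q=xy\ \text{ or }\ x^2+xy+y^2,\qquad\gamma\text{ linear}.
\]
Let $D$ be the plane with $k=1$ on which $q=\frac12$ at all three nonzero elements.

\hd{Lemma 3.8.} If $q$ is not special, the decomposition can be chosen without $D$.

\hd{Proof.} Let $G_1$ be the sum of the summands of exponent $2$, and let $G'$ be
its complement. If the bilinear form on $G_1$ is not alternating, it is
diagonalizable. Otherwise $q|_{G_1}$ is a quadratic form over $\mathbb F_2$, and we
are done if its Arf invariant is $0$. Suppose that the Arf invariant is $1$, so that
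$G_1$ contains $D=\langle v,v'\rangle$. As $q$ is not special, some $y\in G'$ of
order $2$ has $q(y)\ne0$. The element $y$ pairs trivially with itself, so
$q(y)=\frac12$. Replacing $v$ by $v+y$ gives a new $G_1$ of Arf invariant $0$.
$\square$

\hd{Lemma 3.9.} Let $M'$ be a $2$-connected rational homology $7$-sphere that is
not special, and let $d$ be even. Then $M'$ and $M'\#M_d$ admit Seifert actions.

\hd{Proof.} Let $(G,q)$ be the invariants of $M'$, decomposed as in Lemma 3.8.

\medskip\noindent\textsl{Step 1. Constants.} Let $\Pi$ be the set of primes dividing
$42|G|$, and let $n$ be the product of the odd ones. Let $i$ be a large integer with
$2^i\equiv1\bmod n$; how large will depend only on $G$. Put $r=2n^i$ if $4\mid d$,
and $r=4n^i$ otherwise. Define
\[
E^*=\frac1{n^2r2^i},\qquad t^*=\frac{n^2+1+n^2r^2+4^i}{2}+nd,\qquad P^*=t^*E^* .
\]
Then $t^*\equiv1\bmod n$ and $t^*\equiv3\bmod4$.

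We build a handlebody $W$ as in Example 3.3, using disjoint tubes throughout. The
sphere $S(1,1,1,1)$ has many tubes of type $(1,1;1,1)$, and each is also of type
$(1,1;m,m)$. Surgery on it creates a \textsl{new stratum of order $m$}. By Lemma 3.4
this stratum meets as many disjoint tubes of type $(m,1;m,1)$ as we need. We begin
with new strata $F_n$ and $F_2$ of orders $n$ and $2$. For
$x\in H^4_T(W)\otimes\Z_{(\Pi)}$ put
\[
q^*(x)=-\tfrac12\sum e_fx_f(x_f+\sigma_f-t^*)\ \in\ \Q/\Z_{(\Pi)} .
\]
A class $\kappa$ from Lemma 3.7 satisfies
\begin{equation}\tag{3.4}
q^*(j\kappa)\equiv\frac{m\pi j^2+(\tau-t^*)j}{2ma}\pmod{\Z_{(m)}} .
\end{equation}
Moreover $q^*(j\kappa)$ is integral at the other primes of $\Pi$. At the prime $2$,
for odd $m$, this holds because $mbs$ and $\sigma-t^*$ are both odd.

\medskip\noindent\textsl{Step 2. The summands of $G$.} Consider a cyclic summand of
order $a$. Put $m=n$ if $a$ is odd, and $m=2$ if $a$ is even. On this summand
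\[
q(j)\equiv(\vartheta j^2+\beta j)/2a\pmod{\Z_{(m)}},
\]
with integers $\vartheta,\beta$, where $\vartheta$ is prime to $m$, and $\beta$ is
even if $a$ is. Apply Lemma 3.7 to $F_m$ with $\pi=\vartheta$ and $\tau=t^*+m\beta$.
By (3.4), $q^*$ on the multiples of $\kappa$ is the given function. The number
$\|F_m\|$ is multiplied by $a$.

Next consider a plane. We claim that there are $m\in\{2,4\}$ and a primitive vector
$v$ such that $a=2^k/m$ is an integer, and
\[
\pi=2Q(v)/m\ \text{ is odd},\qquad\tau=t^*+2\gamma(v)\equiv1+(a+1)m\bmod 2m .
\]
For $m=2$ this asks for $Q(v)$ odd and $\gamma(v)\equiv a\bmod2$.
\begin{itemize}
\item If $k=1$, take $Q=x^2+xy+y^2$ and a nonzero $v$ with $q(v)=0$. Such a $v$
exists because the plane is not $D$, and $m=2$ works.
\item If $k\ge2$, then $m=2$ works unless $\gamma$ is odd on every vector with $Q$
odd. In that case $Q=xy$, and we may assume that $\gamma(1,0)$ is odd. Then $m=4$
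works for one of the vectors $v=\pm(1,2)$.
\end{itemize}
Choose $v'$ with $Q(v+v')-Q(v)-Q(v')=1$, so that $v,v'$ generate the plane. Define
$\pi'$ and $\tau'$ by
\[
\frac1\pi+\frac1{\pi'}=2mQ(v'),\qquad
\frac{\tau-1}{\pi}+\frac{\tau'-1}{\pi'}=2m\big(\gamma(v')+(t^*-1)Q(v')\big).
\]
Then $\pi'$ is a unit of $\Z_{(2)}$ and $\tau'\equiv\tau\bmod2m$. Create a new
stratum $F$ of order $m$. Apply Lemma 3.7 to it with $(\pi,\tau,0)$ and with
$(\pi',\tau',1/m^2)$, obtaining classes $\kappa$ and $\kappa'$. Now
$\|F\|=m^2a^2=4^k$.

Let $E_F$ and $P_F$ be the total contributions of these handles, including the one
that created $F$. By Lemma 3.7 iii),
\[
E_F\equiv-2Q(v')/2^k,\qquad P_F-t^*E_F\equiv-2\gamma(v')/2^k\pmod{\Z_{(\Pi)}} .
\]
The stratum $F$ bounds a component $Y$ of the fixed set of $\Z_m$ in $W$. The gluing
maps above are complex linear on the normal bundle of $Y$. So the Thom class of $Y$
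has the value $1$ at the fixed points in $Y$, except for the values $s,s'$ at the
last fixed points of the two applications of the lemma. Subtract from it
$\frac{s-1}{mbs}\kappa$ and $\frac{s'-1}{mb's'}\kappa'$, whose coefficients lie in
$\Z_{(\Pi)}$. The resulting class $\zeta$ has the value $1$ at all fixed points in
$Y$ and $0$ at all others. Hence
\[
q^*(j\zeta)=-\tfrac12\big(j^2E_F+j(P_F-t^*E_F)\big).
\]
The bilinear form of $q^*$ therefore takes the value $2Q(v')/2^k$ on
$(\zeta,\zeta)$ and $1/2^k$ on $(\kappa,\zeta)$, while
$q^*(\zeta)\equiv q(v')\bmod\frac12$. If necessary, perform $m^2$ more positive
blow-ups in $F$. They change $q^*(\zeta)$ by $-\frac12(m^2+2-t^*)\equiv\frac12$ and
preserve the bilinear form. Together with (3.4), this shows that $q^*$ on the span
of $\kappa,\zeta$ is the given function on the plane.

Classes that belong to different summands are supported at different fixed points.
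So the lattice $\Lambda$ spanned by the chosen classes has a surjection
$\Lambda\to G$ under which $q$ pulls back to $q^*$.

\medskip\noindent\textsl{Step 3. Two large orbits.} Let $E_0,P_0$ be the invariants
of the boundary at this stage. At the primes of $\Pi$, the denominators of $E_0$,
of $P_0$, and of $\varepsilon(x)$ for $x\in\Lambda$, are bounded in terms of $G$
alone. Apply Lemma 3.7 to $F_n$ with $a=n^i$, and to $F_2$ with $a=2^{i-2}r/n^i$. In
both cases take $h=0$ and
\[
\pi=\frac{-1}{m^2a(E^*-E_0)},\qquad
\tau=1+\frac{(t^*-1)E^*-(P_0-E_0)}{E^*-E_0}.
\]
The number $m^2aE^*$ is a unit of $\Z_{(m)}$. Thus for large $i$ the number $\pi$ is
a unit and $\tau\equiv t^*\bmod2m\Z_{(m)}$, so the lemma applies. This completes
$W$. Its boundary $M_1$ satisfies
\begin{equation}\tag{3.5}
E\equiv E^*,\quad P\equiv P^*\pmod{\Z_{(\Pi)}},\qquad\prod_F\|F\|=|G|/E^* .
\end{equation}

\medskip\noindent\textsl{Step 4. The orbit space.} Keep three unused tubes, of types
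$(1,1;1,1)$, $(2,1;2,1)$ and $(n,1;n,1)$, the last two meeting $F_2$ and $F_n$. The
free part of $M_1$ is $2$-connected. So the first tube generates $H_2$ of its orbit
space, and shows that this orbit space is spin. Apply Lemma 2.3, with $C$ the union
of the strata, the cores of these tubes and the spheres of Lemma 3.7 iv).

All isotropy orders of the resulting manifold $M$ are $\Pi$-numbers. Hence
$E(M)-E^*$ and $P(M)-P^*$ lie in $\Z[1/\Pi]\cap\Z_{(\Pi)}=\Z$. In particular
$E(M)\ne0$, and $M$ is clean by Lemma 2.1.

Sums with $S(1,1,\pm1,1)$ now arrange $E=E^*$. The modifications $A_2,A_n,B_j$
change $P$ by $3$, $n^2-1$ and $12j$. Since $3\mid n$, they can be used to arrange
$P=P^*$. All this takes place in the unused tubes. Lemma 3.5 applies throughout,
since $E$ does not vanish at any stage.

By Lemma 2.2 and (3.5) we have $|H^4(M)|=|G|$. So $H^4(M)$ is a
$\Z_{(\Pi)}$-module, and its quadratic function takes values in
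$\Z[1/\Pi]/\Z\cong\Q/\Z_{(\Pi)}$. Formula (3.3) holds in $M$ for integral
combinations of our Thom classes. By approximation it holds modulo $\Z_{(\Pi)}$ for
combinations with coefficients in $\Z_{(\Pi)}$. For large $i$ and $x\in\Lambda$ the
term $\varepsilon(x)^2/2E^*$ lies in $\Z_{(\Pi)}$. So the quadratic function of $M$
also pulls back to $q^*$ on $\Lambda$.

The form on $G$ is nonsingular, so the kernel of $\Lambda\to H^4(M)$ lies in the
kernel of $\Lambda\to G$. Comparing orders, we find that $\Lambda\to H^4(M)$ is onto
and that the invariants of $M$ are isomorphic to $(G,q)$. Thus $M$ differs from $M'$
by a homotopy sphere.

\medskip\noindent\textsl{Step 5. The smooth structure.} Consider the composites
$4A_2+B_{-1}$ and $12A_n+B_{1-n^2}$. They preserve $E$ and $P$, so by the argument
just given they preserve $(G,q)$. By Example 3.6 they change $\mu$ by
\[
\frac{72-16}{224}=\frac14\qquad\text{and}\qquad\frac{(n^2-1)(3n^2+2)}{56}.
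\]
The second number has order $7$ in $\Q/\Z$, because $8\mid n^2-1$ and $7\mid n$. So
we can change $\mu$ by any multiple of $\frac1{28}$. By Crowley's theorem we may
assume that $M\cong M'$.

\medskip\noindent\textsl{Step 6. The summand $M_d$.} Take an unused tube of type
$(n,1;n,1)$, with core $K$. The integers $r-1$ and $(2^i-1)/n$ are both odd, so by
Lemma 3.4 the tube is also of type $(n,1;nr,2^i)$. For this framing, (3.2) and the
choice of $E^*,t^*$ give
\[
\lambda(K)=0,\qquad\alpha(K)=d .
\]
By Lemma 3.1 the linking number of $K$ with $x\in\Lambda$ is $\varepsilon(x)/nE^*$,
which lies in $\Z_{(\Pi)}$ for large $i$. So $K$ is null-homologous, and hence
null-homotopic. By Haefliger's theorem \cite{H}, homotopic embeddings of $S^3$ in a
simply connected $7$-manifold are isotopic, so $K$ is an unknot in a ball. Surgery on
the tube therefore gives $M'\#M_d$. All four weights are nonzero, so the new action
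has no fixed points. $\square$

\section{Proof of Theorem 1.3 and applications}

\hd{Proof of Theorem 1.3.} Part i) is Lemma 2.1 i).

For ii), choose a decomposition (1.1) in which $M'$ is not special. If $b_3$ is even
and positive, then $p_1(M)$ is torsion, so $d=0$ and the summand $M_d$ is
$S^3\times S^4$. In every case $M$ is the connected sum of $M'$ or $M'\#M_d$ with an
even number of copies of $S^3\times S^4$. By Lemma 3.9 it remains to add two copies
of $S^3\times S^4$ to a simply connected Seifert manifold.

Replace a neighbourhood $T\times D^6$ of a free orbit by
$T\times(S^3\times S^3\setminus D^6)$. The neighbourhood lies in a ball. So this is
a connected sum with one of the two manifolds obtained from $T\times S^3\times S^3$
by surgery on a circle factor. Both are $\#_2S^3\times S^4$ (\cite{D}, see also
\cite[Lemma 2.1]{JS}).

For iii), write $M=\partial W$ as in Section 3.1, and regard $S(0,0,1,1)$ as the
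join of $S(0,0)$ and $S(1,1)$. Choose a link of unknots $k_j\subset S(0,0)$ with
arbitrary linking numbers, and distinct orbits $c_j\subset S(1,1)$. Modify the join
$k_j*c_j$ by isotoping $k_j$ to a great circle along the join coordinate. This gives
disjoint smooth invariant spheres, each equivariantly isotopic to $S(0,1)$. Up to a
common sign they have the same linking numbers as the $k_j$.

The proof of Lemma 3.4 i) gives equivariant framings of each sphere, indexed by the
pairs $(k,l)$ with $k+l$ even. The corresponding handle produces a $4$-sphere. Over
its fixed $2$-sphere, the normal bundle is a sum of line bundles of degrees $k,l$ and
weights $0,1$. By localization this bundle has Euler number $k$ and
$\frac{p_1}{2}=l$, up to sign. So every intersection form and every characteristic
covector occur. Hence $W$ has a semifree action that is nontrivial on $M$. $\square$

\medskip
Only $10$ of the $28$ homotopy $7$-spheres admit free actions (see
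\cite[Corollary 4.1]{J}). For Seifert actions the smooth structure plays no role in
the following case.

\hd{Corollary 4.1.} Suppose that $H^4(M)$ has no direct summand $\Z_2\oplus\Z_2$.
Then the existence of a Seifert action on a closed $2$-connected $7$-manifold $M$
depends only on its homeomorphism type. If $M$ is a rational homology sphere, such an
action always exists. $\square$

\medskip
The homotopy type does not suffice. The manifold $M_{24}\#S^3\times S^4$ is homotopy
equivalent to $\#_2S^3\times S^4$, which has a free action. Yet by Theorem 1.3 every
circle action on $M_{24}\#S^3\times S^4$ has a fixed point.

A closed simply connected manifold that collapses with bounded sectional curvature
and diameter carries a torus action without fixed points \cite{CFG,Ro}. A generic
circle subgroup then gives a Seifert action. Conversely, shrinking the orbits of a
Seifert action produces such a collapse.

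\hd{Corollary 4.2.} Let $M$ be a closed $2$-connected $7$-manifold that is not
special. Then $M$ has metrics with $|\sec|\le1$, uniformly bounded diameter and
arbitrarily small volume if and only if $b_3(M)$ is odd or $p_1(M)$ is torsion.
$\square$

\end{document}
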